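\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\rest}{{\restriction}}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\par\noindent Proof:\ }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\begin{document}
\title{Prescribing the Models EF-equivalent to a Given Model}
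\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in ZFC, entire equivalence classes of models under long EF games. For uncountable $\lambda=\lambda^{<\lambda}$, the isomorphism types in a class of a tree game can copy the classes of any $\Sigma^1_1$ equivalence relation. For the game of regular length $\kappa>\aleph_0$, strong partial isomorphism can induce any graph on the isomorphism types in a class. In particular it does not generate EF-equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Once an equivalence relation between models is known to be weaker than isomorphism, one wants to know what its classes look like. How many isomorphism types can a class contain, and how can they be related to one another? For $L_{\infty,\lambda}$-equivalence among models of size $\lambda$, the answer to the first question depends on set theory. Shelah \cite{Sh81} proved that if $V=L$ and $\lambda>\aleph_0$ is regular and not weakly compact, then the number is $1$ or $2^\lambda$. Shelah and V\"ais\"anen forced all finite values at $\aleph_1$ \cite{SV01}. They also showed that for weakly compact $\lambda$ the possible values are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations \cite{SV02}.

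\medskip\noindent
Finer relations come from long Ehrenfeucht--Fra\"\i ss\'e (EF) games. The player AIS names elements of two models, and the player ISO has to keep extending a partial isomorphism to them. The number of rounds is an ordinal, or is governed by a tree which AIS must climb. Hyttinen and Tuuri \cite{HT} built non-isomorphic models of size $\lambda=\lambda^{<\lambda}$ that are equivalent in such games. The assumption on $\lambda$ was weakened by Shelah \cite{Sh06} and by Havlin and Shelah \cite{HS}, and Shelah \cite{Sh08} then reached every regular uncountable $\lambda$. These theorems exhibit some members of a class, and leave open what else it contains.

\medskip\noindent
An older relation of the same kind is \emph{strong partial isomorphism}: there is a back-and-forth system closed under chains of length ${<}\kappa$. Such a system is a strategy for ISO, in the game of length $\kappa$, which looks only at the current position. Dickmann \cite{Di} and Kueker \cite{Ku} asked whether this relation is elementary equivalence in some logic. The lack of a proof of transitivity led Karttunen \cite{Ka} to replace it by what amounts to equivalence in the game. How the two relations compare is Question 1 of Shelah, V\"a\"an\"anen and Veli\v ckovi\'c \cite{SVV}. For $\kappa=\aleph_1$ they agree on models of size at most $2^{\aleph_0}$, and on pairs of models of different sizes \cite{VV}. In \cite{SVV} a pair of size $\aleph_2$ on which they differ is obtained by forcing.

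\medskip\noindent
Here we build models for which \emph{all} the equivalent models, of all cardinalities, can be listed. The isomorphisms between our models are given by finite paths in a graph. If $N$ is equivalent to one of the models, forcing adds an isomorphism onto $N$. Three mutually generic such isomorphisms span a tripod of paths. Its center lies in the ground model, and it identifies $N$. Forcing is only a means of proof: all the results are theorems of ZFC.

\medskip\noindent
In section 2 we treat games on models of size $\lambda$, governed by a tree of size at most $\lambda$ with no $\lambda$-branch and with a chain of type $\omega+1$. For regular $\lambda=\lambda^{\aleph_0}$, the number of isomorphism types in a class can be any nonzero cardinal $\le\lambda$, for example $2$. For uncountable $\lambda=\lambda^{<\lambda}$, the possible numbers are exactly the numbers of classes of $\Sigma^1_1$ equivalence relations. So one round beyond $L_{\infty,\lambda}$, the answer of \cite{SV02} holds with no large cardinal.

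\medskip\noindent
In section 3 we answer the question of \cite{SVV}. For every regular $\kappa>\aleph_0$ and every graph $\Gamma$, there is a class of the game of length $\kappa$ whose isomorphism types, joined when they are strongly partially isomorphic, form a copy of $\Gamma$. Thus even the equivalence relation generated by strong partial isomorphism is strictly finer than Karttunen's relation, and it is not reached in a bounded number of steps. Throughout, the maps in a back-and-forth system have size ${<}\kappa$ (see \ref{def-system}).

\medskip\noindent
Several ideas are borrowed. Our models are non-commutative relatives of the inverse systems of groups in \cite{Sh06,HS}, and the clock edges of section 2 simplify a device from \cite{HS}. The link between long games and forcing appears in \cite{MSV}. Comparing mutually generic copies of an object is familiar from the theory of pinned equivalence relations \cite{Kan}. The plan of refuting a closed system by making one of its positions force another comes from \cite{SVV}. We carry it out with a guessing sequence in the spirit of Shelah's black boxes.

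\section{Tree games for regular $\lambda=\lambda^{<\theta}$}

\noindent
Equivalence in $L_{\infty,\lambda}$ corresponds to a game with $\omega$ rounds, and by \cite{Sh81} ZFC cannot provide a class of that game with exactly two members of size $\aleph_1$. We shall see that a single further round is enough to control the class. This does not prevent its members from being equivalent in games that are as long as we wish.

\begin{definition}
Let $\T$ be a tree, $\mu$ a cardinal, and $M,N$ models in the same relational vocabulary. In each round of the game $\Game_{\T,\mu}(M,N)$:
\begin{enumerate}
\item AIS picks a node of $\T$ above all the nodes he picked earlier, and sets $A\subseteq M$, $B\subseteq N$ with $|A|+|B|<1+\mu$;
\item ISO answers with a partial isomorphism from $M$ to $N$ which extends his earlier answers, has $A$ in its domain and has $B$ in its range.
\end{enumerate}
A player who cannot move loses. The models are \emph{$\EF_{\T,\mu}$-equivalent} if ISO has a winning strategy. Ordinals are regarded as trees, and we omit $\mu$ when $\mu=1$.
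\end{definition}

\noindent
Strategies can be composed, so these are equivalence relations.

\begin{definition}
A set $C\subseteq({}^\lambda\lambda)^3$ is \emph{$\theta$-closed} if it contains every triple which, on each $u\in[\lambda]^{<\theta}$, agrees with some member of $C$. A relation is \emph{$\theta$-analytic} if it has the form $\{(x,y):\exists w\ (x,y,w)\in C\}$ for such a set $C$. For $\theta=\lambda$ these are the usual $\Sigma^1_1$ relations.
\end{definition}

\begin{theorem}\label{thm-tree}
Suppose:
\begin{enumerate}
\item $\aleph_1\le\theta\le\lambda$ are regular and $\lambda^{<\theta}=\lambda$;
\item $\T$ is a tree of size at most $\lambda$ with no branch of length $\lambda$;
\item $E$ is a $\theta$-analytic equivalence relation on ${}^\lambda\lambda$.
\end{enumerate}
Then there are models $M_x$ $(x\in{}^\lambda\lambda)$ of size $\lambda$, in a finite relational vocabulary, such that:
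\begin{enumerate}
\item[(a)] any two of them are $\EF_{\T,\lambda}$-equivalent;
\item[(b)] $M_x\cong M_y$ iff $x\mathrel Ey$;
\item[(c)] every model which is $\EF_{\omega+1}$-equivalent to one of them is isomorphic to one of them.
\end{enumerate}
\end{theorem}

\noindent
For a model $M$ of size $\lambda$ in a vocabulary of size at most $\lambda$, let $\No_\T(M)$ be the number of isomorphism types of models of size $\lambda$ which are $\EF_{\T,\lambda}$-equivalent to $M$.

\begin{corollary}\label{cor-number}
Let $\lambda>\aleph_0$ be regular. Let $\T$ be as in \ref{thm-tree}, with a chain of type $\omega+1$.
\begin{enumerate}
\item If $\lambda^{\aleph_0}=\lambda$, then $\No_\T$ takes every nonzero value $\mu\le\lambda$, and the value $2^\lambda$.
\item If $\lambda^{<\lambda}=\lambda$, then $\No_\T$ takes the value $\mu$ iff some $\Sigma^1_1$ equivalence relation on ${}^\lambda\lambda$ has exactly $\mu$ classes.
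\end{enumerate}
\end{corollary}
\pf
In \ref{thm-tree}, $\No_\T(M_x)$ is the number of $E$-classes. For (1) take $\theta=\aleph_1$, and let $E$ be either equality or the relation $\pi(x(0))=\pi(y(0))$, where $\pi$ maps $\lambda$ onto $\mu$. Taking $\theta=\lambda$ gives one direction of (2).

For the other direction fix $M$. We may assume that ISO plays maps of size ${<}\lambda$, so there are $\lambda$ possible positions. Code by elements of ${}^\lambda\lambda$ the pairs consisting of a model $N$ with universe $\lambda$ and a strategy for ISO. The set $C$ of codes in which the strategy wins $\Game_{\T,\lambda}(M,N)$ is closed, because a loss is witnessed by fewer than $\lambda$ values of the code. Let $N_p$ be the model coded by $p$ if $p\in C$, and let $N_p=M$ otherwise. Then $N_p\cong N_q$ is a $\Sigma^1_1$ equivalence relation with $\No_\T(M)$ classes.
\done{cor-number}

\noindent Proof of theorem \ref{thm-tree}: We begin with a general way of building models, which will be used again in section 3. A \emph{groupoid} is a category whose arrows are all invertible. It is \emph{connected} if any two objects are joined by an arrow. We compose arrows from left to right.

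\begin{definition}
A \emph{groupoid system} consists of:
\begin{enumerate}
\item a directed partial order $U$ of size $\lambda$;
\item a connected groupoid $\G_u$ of size at most $\lambda$ for each $u\in U$;
\item for $u\le u'$, a restriction functor $a\mapsto a\rest u$ from $\G_{u'}$ to $\G_u$, such that these functors form an inverse system.
\end{enumerate}
A family is \emph{coherent} if it commutes with the restrictions. A \emph{point} is a coherent family $x=\langle x_u:u\in U\rangle$ of objects. A \emph{thread} from $x$ to $y$ is a coherent family of arrows $t_u:x_u\to y_u$ $(u\in U)$.
\end{definition}

\begin{definition}\label{def-model}
Fix a groupoid system and a point $o$. Fix an enumeration of $U$ in order type $\lambda$, and for each $u$ a list $\langle g_{u,\zeta}:\zeta<\lambda\rangle$ of the arrows $o_u\to o_u$, with repetitions allowed. For a point $x$, the model $M_x$ is the disjoint union of its \emph{sorts}, where sort $u$ is the set of arrows $o_u\to x_u$ of $\G_u$. It has three relations:
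\begin{enumerate}
\item $a\preceq a'$ iff the sort of $a$ does not come later in the enumeration than the sort of $a'$;
\item $\Res(a,a')$ iff $a'$ is a restriction of $a$;
\item $R(a,a',c)$ iff $a,a'$ have the same sort $u$ and $a'=g_{u,\zeta}\,a$, where the sort of $c$ is the $\zeta$-th one.
\end{enumerate}
\end{definition}

\noindent
All the sorts are nonempty, so $M_x$ has size $\lambda$.

\begin{lemma}\label{lem-partial}
\begin{enumerate}
\item Let $U'\subseteq U$ be downward closed, and let $t_u:x_u\to y_u$ $(u\in U')$ be coherent. Then the map $a\mapsto at_u$, for $a$ of sort $u\in U'$, is a partial isomorphism from $M_x$ to $M_y$. It is onto each of these sorts.
\item Let $I$ be a set of partial isomorphisms from $M_x$ to $M_y$, each of which can be extended within $I$ to take any one given element into its domain or range. Then every $p\in I$ preserves sorts. Say that $p$ \emph{covers} $u$ if $\Dom(p)$ meets sort $u$. In that case there is a unique arrow $t_u(p)$ such that $p(a)=a\,t_u(p)$ for all $a\in\Dom(p)$ of sort $u$. If $p$ covers $u$ and $u'$, and $u\le u'$, then $t_u(p)=t_{u'}(p)\rest u$.
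\item The isomorphisms from $M_x$ onto $M_y$ are exactly the maps $\hat t:a\mapsto at_u$, where $t$ is a thread from $x$ to $y$.
\end{enumerate}
\end{lemma}
\pf
(1) Multiplication on the right is bijective, and it commutes with restriction and with multiplication on the left.

(2) Suppose that some member of $I$, or its inverse, sends an element $a$ to a later sort. Choose such an example with the sort of $a$ as early as possible. Extend the map so that its range meets the sort of $a$. By $\preceq$, the new preimage lies in an earlier sort than $a$, which contradicts minimality. So sorts are preserved.

If $a,a'\in\Dom(p)$ have sort $u$, then $a'=g_{u,\zeta}\,a$ for some $\zeta$. Extending $p$ to an element of the $\zeta$-th sort and using $R$, we get $p(a')=g_{u,\zeta}\,p(a)$. Hence $a^{-1}p(a)$ does not depend on $a$. For the last assertion take $a\in\Dom(p)$ of sort $u'$, extend $p$ to $a\rest u$, and use $\Res$.

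(3) follows from (1) and (2).
\done{lem-partial}

\begin{definition}
A \emph{graph system} is an inverse system $\langle\GG_u:u\in U\rangle$ of connected graphs of size at most $\lambda$. Edges are directed, and loops and multiple edges are allowed. A \emph{path} is a finite sequence of consecutive edges, its \emph{letters}, each traversed forwards or backwards. It is \emph{reduced} if no edge is immediately followed by the same edge in the opposite direction. The reduced paths of $\GG_u$ form a groupoid. These groupoids form the \emph{path system}, in which a path is restricted letter by letter and then reduced. So restriction never increases length.

A \emph{global edge} is a coherent family of edges. The points and the global edges form a graph, whose paths are the \emph{global paths}. A thread of the path system is \emph{bounded} if the lengths of its members have a finite bound.
\end{definition}

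\begin{lemma}\label{lem-bounded}
The map $s\mapsto\langle s\rest u:u\in U\rangle$ is a bijection, preserving products, from the reduced global paths onto the bounded threads. If every countable subset of $U$ has an upper bound, then every thread is bounded.
\end{lemma}
\pf
Distinct global edges differ at all large enough $u$. So a reduced global path suffers no cancellation at large $u$, and can be read off from its thread. Conversely, let $z$ be a bounded thread, and choose $u_0$ with $z_{u_0}$ of maximal length. Above $u_0$ restriction acts letter by letter. Hence the $j$-th letters form a coherent family above $u_0$, and this family extends by restriction to a global edge. Finally, if the lengths of the $z_{u_n}$ tend to infinity, then the $u_n$ have no upper bound.
\done{lem-bounded}

\noindent
We identify bounded threads with reduced global paths. Lemmas \ref{lem-partial} and \ref{lem-bounded} remain true when a system from $V$ is considered in a forcing extension, where it may have new points and new threads. We use the following standard consequence of mutual genericity.

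\begin{fact}[Solovay \cite{So}]\label{fact-mutual}
If $G_1\times G_2$ is generic over a model $V'$ of ZFC, then every subset of $V'$ which belongs to both $V'[G_1]$ and $V'[G_2]$ belongs to $V'$.
\end{fact}

\begin{lemma}\label{lem-tripod}
Fix a graph system and a point $o$ in $V$, and let $G_1\times G_2\times G_3$ be generic over $V$. For $i<j$ let $z_{ij}\in V[G_i,G_j]$ be a bounded thread from $o$ to $o$, and suppose that $z_{12}z_{23}=z_{13}$. Then there are a point $x\in V$ and global paths $s_1\in V[G_1]$, $s_2\in V[G_2]$ from $o$ to $x$ such that $z_{12}=s_1s_2^{-1}$.
\end{lemma}
\pf
Regard the $z_{ij}$ as reduced global paths. Let $s_2$ be the initial segment of $z_{23}$ which cancels in the product $z_{12}z_{23}$. Then
\[
z_{12}=s_1s_2^{-1},\qquad z_{23}=s_2s_3^{-1},\qquad z_{13}=s_1s_3^{-1},
\]
without further cancellation, where $s_1,s_2,s_3$ lead from $o$ to the same point $x$. Points and global paths are coded by subsets of $V$. Now $s_1$ is an initial segment of both $z_{12}$ and $z_{13}$, so it lies in $V[G_1,G_2]\cap V[G_1,G_3]$. By \ref{fact-mutual}, applied over $V[G_1]$, we get $s_1\in V[G_1]$. In the same way $s_2\in V[G_2]$. Their common endpoint $x$ lies in $V[G_1]\cap V[G_2]$, hence in $V$.
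\done{lem-tripod}

\noindent
We turn to the system which proves the theorem. Enlarging $\T$ only strengthens (a), so we may assume that $\T$ has a chain of type $\omega+1$. Let $C$ be a $\theta$-closed set whose projection is $E$.

\begin{definition}
Let $U=[\lambda]^{<\theta}$, ordered by inclusion. The vertices of $\GG_u$ are the functions from $u$ to $\lambda$. There are two kinds of edges from $x$ to $y$.
\begin{enumerate}
\item A \emph{true edge} is a triple $(x,y,w)$ which is the restriction to $u$ of a member of $C$.
\item A \emph{clock edge} is a tuple $(x,y,\tau,h)$, where $\tau:u\to\T$ and $h:u\to\lambda$ satisfy, for all $\xi,\eta\in u$:
\[
\xi<h(\xi),\qquad \xi\le\eta\Rightarrow\tau(\xi)\le_\T\tau(\eta),\qquad h(\xi)\le\eta\Rightarrow\tau(\xi)<_\T\tau(\eta).
\]
\end{enumerate}
The restriction maps are the restrictions of functions.
\end{definition}

\noindent
Taking $\tau$ constant and $h$ constant above $\sup u$, we see that any two vertices are joined by an edge. Countable subsets of $U$ have upper bounds, and the points are the members of ${}^\lambda\lambda$. Fix a point $o$, and let the $M_x$ be the models of the path system.

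\begin{claim}\label{cl-tree-equiv}
Any two models $M_x,M_y$ are $\EF_{\T,\lambda}$-equivalent.
\end{claim}
\pf
ISO maintains an ordinal $\gamma<\lambda$ and functions $\tau,h$ on $\gamma$ which satisfy the conditions for a clock edge, with the values of $\tau$ among the nodes already picked. He starts with $\gamma=0$ and takes unions at limits. Every round has index ${<}\lambda$ and $\lambda$ is regular, so $\gamma$ stays below $\lambda$.

Suppose that AIS picks a node $\nu$ and fewer than $\lambda$ elements. ISO chooses $\gamma'$ with $\gamma<\gamma'<\lambda$ such that the sorts of these elements are subsets of $\gamma'$. On $[\gamma,\gamma')$ he lets $\tau$ be $\nu$ and $h$ be $\gamma'$. The conditions are preserved, since $\nu$ is above the earlier nodes. The edges $(x,y,\tau,h)\rest u$, for $u\subseteq\gamma'$, are coherent. ISO plays the map which they define by \ref{lem-partial}(1).
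\done{cl-tree-equiv}

\begin{claim}\label{cl-tree-iso}
$M_x\cong M_y$ iff $x\mathrel Ey$.
\end{claim}
\pf
By \ref{lem-partial} and \ref{lem-bounded}, $M_x\cong M_y$ iff a global path leads from $x$ to $y$. There is no global clock edge. Indeed, given one, choose an increasing sequence $\langle\xi_i:i<\lambda\rangle$ with $h(\xi_i)\le\xi_{i+1}$. Then the nodes $\tau(\xi_i)$ form a chain of length $\lambda$ in $\T$. Since $C$ is $\theta$-closed, the global true edges are exactly the members of $C$. The claim follows because $E$ is an equivalence relation.
\done{cl-tree-iso}

\begin{claim}\label{cl-tree-all}
If $N$ is $\EF_{\omega+1}$-equivalent to one of the models, then $N\cong M_x$ for some $x$.
\end{claim}
\pf
By \ref{cl-tree-equiv}, ISO has a winning strategy in $\Game_{\omega+1}(M_o,N)$. Let $\PP$ be the set of finite partial plays in which he follows it and AIS picks the nodes $0,1,2,\dots$ in order. Order $\PP$ by extension, and write $f_\pi$ for the last map in $\pi\in\PP$. A generic filter for $\PP$ yields an isomorphism from $M_o$ onto $N$.

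Let $G_1\times G_2\times G_3$ be generic for $\PP^3$, and let $c_1,c_2,c_3$ be the resulting isomorphisms. For $i<j$, \ref{lem-partial}(3) gives a thread $z_{ij}\in V[G_i,G_j]$ with $c_j^{-1}\circ c_i=\hat z_{ij}$. Clearly $z_{12}z_{23}=z_{13}$.

We show that these threads are bounded. Write $1_u$ for the trivial path of sort $u$ in $M_o$, so that the $u$-th member of $z_{12}$ is $c_2^{-1}(c_1(1_u))$. Suppose that some condition of $\PP^2$ forces $z_{12}$ to be unbounded. Working in $V$, we can then choose pairs $(\pi_1^n,\pi_2^n)$, strictly increasing in both coordinates, together with $u_n\in U$ and paths $b_n\in M_o$ of length at least $n$, such that
\[
f_{\pi_1^n}(1_{u_n})=f_{\pi_2^n}(b_n).
\]
This produces two plays of length $\omega$, and each of them has one round left. Let $u=\bigcup_nu_n$. In the first play let AIS ask for $1_u$, and let $f_1$ be the answer. In the second play let him ask for $f_1(1_u)$, and let $f_2$ be the answer. Put $b=f_2^{-1}(f_1(1_u))$. From $\Res(1_u,1_{u_n})$ we get $\Res(b,b_n)$. So $b$ has length at least $n$ for every $n$, which is absurd. The same argument applies to $z_{13}$ and $z_{23}$.

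Now \ref{lem-tripod} gives $x\in V$ and $s_i\in V[G_i]$ with $c_2^{-1}\circ c_1=\hat s_2^{-1}\circ\hat s_1$. Hence
\[
c_1\circ\hat s_1^{-1}=c_2\circ\hat s_2^{-1}.
\]
This is an isomorphism from $M_x$ onto $N$. It lies in $V[G_1]$ and in $V[G_2]$, so by \ref{fact-mutual} it lies in $V$.
\hfill$\square_{\ref{cl-tree-all}}\ \square_{\ref{thm-tree}}$

\section{Strong partial isomorphism for regular $\kappa>\aleph_0$}

\noindent
In the game of length $\kappa$, equivalent models of size $\kappa$ are isomorphic, so we now look at larger models. The issue is whether ISO needs to remember the history of the play. In this section $\kappa$ is regular and uncountable, and \emph{small} means of size ${<}\kappa$.

\begin{definition}\label{def-system}
A \emph{$\kappa$-system} between $M$ and $N$ is a nonempty set $I$ of small partial isomorphisms with the following property. For every $p\in I$ and all small $A\subseteq M$, $B\subseteq N$, some extension of $p$ in $I$ has $A$ in its domain and $B$ in its range. We write $M\simeq_\kappa N$, and call the models \emph{strongly partially isomorphic}, if there is a $\kappa$-system in which every increasing chain of length ${<}\kappa$ has an upper bound.
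\end{definition}

\noindent
The members of a $\kappa$-system are thus positions of the game as it is played in \cite{SVV}. Their smallness is used below, and we assert nothing about systems with larger members. Clearly $M\simeq_\kappa N$ implies that $M,N$ are $\EF_{\kappa,\kappa}$-equivalent.

\begin{theorem}\label{thm-graph}
Suppose:
\begin{enumerate}
\item $\kappa=\cf(\kappa)>\aleph_0$;
\item $\Gamma$ is a simple graph on a nonempty set $\Omega$;
\item $\chi=2^{2^\kappa+|\Omega|}$ and $\lambda=\chi^+$.
\end{enumerate}
Then there are models $M_v$ $(v\in\Omega)$ of size $\lambda$, in a finite relational vocabulary, such that:
\begin{enumerate}
\item[(a)] any two of them are $\EF_{\kappa,\kappa}$-equivalent;
\item[(b)] no two of them are isomorphic;
\item[(c)] every model which is $\EF_{\omega_1}$-equivalent to one of them is isomorphic to one of them;
\item[(d)] if $v,w$ are adjacent, there is a $\kappa$-system between $M_v$ and $M_w$ which is closed under unions of increasing chains of length ${<}\kappa$;
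\item[(e)] if $v\ne w$ are not adjacent, then every $\kappa$-system between $M_v$ and $M_w$ contains an increasing $\omega$-chain with no upper bound in the system.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-graph}
For every regular $\kappa>\aleph_0$:
\begin{enumerate}
\item There is a model $M$ such that $N\simeq_\kappa M$ implies $N\cong M$ for all $N$, although $M$ is $\EF_{\kappa,\kappa}$-equivalent to a model not isomorphic to it. So $\simeq_\kappa$ does not generate $\EF_{\kappa,\kappa}$-equivalence.
\item For every $n\ge1$ there are two models which can be joined by $n+1$ steps of $\simeq_\kappa$, but not by $n$ steps. So no finite iterate of $\simeq_\kappa$ is elementary equivalence in a logic.
\item Every nonzero cardinal is the number of isomorphism types in some class of $\EF_{\kappa,\kappa}$-equivalence.
\end{enumerate}
\end{corollary}
\pf
By (c), a chain of $\simeq_\kappa$ steps which starts at some $M_v$ never leaves the list, up to isomorphism. For (1) let $\Gamma$ consist of two isolated vertices. For (2) let it be a path with $n+1$ edges. For (3) use any graph of the given size.
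\done{cor-graph}

\noindent Proof of theorem \ref{thm-graph}: The idea is as follows. A global edge will be a matrix of zeros and ones with finitely many ones in each column. A position of the game shows only a small part of each column of each letter of a path, but it shows whole columns of the \emph{sum} of the letters which lie over edges of $\Gamma$. For a single such letter, the position records that no more ones will appear in these columns. For other paths it does not, and AIS will be able to force additional ones which leave the sum unchanged.

Note that $\chi^\kappa=\chi$ and $\lambda^\kappa=\lambda$. Let $L$ be the set of two-element subsets of $\Omega$, each given a fixed direction, and regard $\Gamma$ as a subset of $L$. Let $W$ be the group of finite subsets of $\kappa$ under symmetric difference, written additively. A \emph{window} is a set $Z\subseteq\lambda\times\kappa$ of size at most $\kappa$ such that $\{\beta:(\alpha,\beta)\in Z\}$ is small for every $\alpha$. For $h:D\to W$ and $Z\subseteq D\times\kappa$, let $h[Z]:Z\to\mathbb Z/2$ be the function whose value at $(\alpha,\beta)$ is $1$ iff $\beta\in h(\alpha)$.

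\begin{fact}[Engelking--Kar\l owicz \cite{EK}]
If $\chi^\kappa=\chi$, $|A|\le2^\chi$ and $0<|B|\le\chi$, then there is a family of at most $\chi$ functions from $A$ to $B$ such that every partial function from $A$ to $B$ of size at most $\kappa$ extends to a member of the family.
\end{fact}

\noindent
For each window $\rho$ apply this with $A=\lambda$ and $B=W^{L\times2^\rho}$. We get a family $\F_\rho$ of at most $\chi$ arrays
\[
F=\langle F^{e,r}:e\in L,\ r\in2^\rho\rangle,\qquad F^{e,r}:\lambda\to W.
\]
Every array of partial functions with a common domain of size at most $\kappa$ extends to a member of $\F_\rho$.

There are $\lambda$ pairs $(\rho,F)$ with $F\in\F_\rho$. Split the ordinals $\delta<\lambda$ of cofinality $\kappa$ into $\lambda$ stationary sets. Using this partition, assign to each such $\delta$ a pair $(\rho_\delta,F_\delta)$ with $\rho_\delta\subseteq\delta\times\kappa$, in such a way that every pair is assigned on a stationary set.

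\begin{definition}
For $D\subseteq\lambda$ let $\Lim(D)$ be the set of $\delta<\lambda$ such that $\cf(\delta)=\kappa$ and $\delta=\sup(D\cap\delta)$.
\begin{enumerate}
\item For $e\in L$, a function $h:D\to W$ is \emph{$e$-admissible} if for every $\delta\in\Lim(D)$ we have $\rho_\delta\subseteq D\times\kappa$, and $h$ agrees with $F_\delta^{e,h[\rho_\delta]}$ on a final segment of $D\cap\delta$.
\item $D$ is a \emph{chart} if $|D|\le\kappa$ and, for every $\delta\in\Lim(D)$, the following holds for a club of $\gamma<\delta$. We have $\rho_\delta\subseteq(D\cap\gamma)\times\kappa$, and for every $e$ and every $e$-admissible $h$ on $D\cap\gamma$, the function
\[
h\ \cup\ F_\delta^{e,h[\rho_\delta]}\rest(D\cap[\gamma,\delta))
\]
is $e$-admissible.
\item $U$ is the set of pairs $u=(D_u,Z_u)$ such that $D_u$ is a chart, $Z_u\subseteq D_u\times\kappa$ is a window, and $\rho_\delta\subseteq Z_u$ for all $\delta\in\Lim(D_u)$. It is ordered by inclusion in both coordinates.
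\item For $u\in U$, $K_u$ is the group of functions $k:D_u\to W$ with small support and with $k[Z_u]=0$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl-charts}
\begin{enumerate}
\item Small sets are charts, and so are initial segments of charts. The restriction of an $e$-admissible function to a chart is $e$-admissible.
\item Let $D$ be the union of fewer than $\kappa$ charts $D_i$. A function on $D$ is $e$-admissible iff its restriction to each $D_i$ is. Moreover $D$ is a chart, and $U$ is closed under unions of fewer than $\kappa$ members.
\item If $D\subseteq D'$ are charts, then every $e$-admissible $h$ on $D$ has an $e$-admissible extension to $D'$.
\item If $u\in U$ and $h$ is $e$-admissible on $D_u$, then the $e$-admissible functions $h'$ on $D_u$ with $h'[Z_u]=h[Z_u]$ form the coset $h+K_u$.
\end{enumerate}
\end{claim}
\pf
(1) is immediate from the definitions.

(2) Since $\kappa$ is regular, $\Lim(D)=\bigcup_i\Lim(D_i)$. Also, fewer than $\kappa$ bounded subsets of an ordinal of cofinality $\kappa$ have a common bound. This gives the first assertion.

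Let $\delta\in\Lim(D)$. Intersect the clubs belonging to those $D_i$ which are cofinal in $\delta$, and discard an initial segment so that the remaining points bound the other sets $D_i\cap\delta$. Take $\gamma$ in the resulting club and an $e$-admissible $h$ on $D\cap\gamma$. The extension of $h$ in the definition of a chart is $e$-admissible on each $D_i\cap\delta$, and hence on $D\cap\delta$. So $D$ is a chart. A union of fewer than $\kappa$ windows is a window, and the statement about $U$ follows.

(3) We show by induction on $\gamma\le\lambda$ that, for every $\gamma_0<\gamma$, an $e$-admissible function on $D'\cap\gamma_0$ which is compatible with $h$ extends to such a function on $D'\cap\gamma$.

At a successor step we use the value of $h$ if there is one, and $0$ otherwise. At a limit in which $D'$ is bounded there is nothing to do. At a limit of cofinality ${<}\kappa$ we extend along a continuous cofinal sequence of length ${<}\kappa$. No new requirement arises at its limit stages.

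There remains the case $\gamma=\delta\in\Lim(D')$. Choose $\gamma_1>\gamma_0$ in the club for $D'$ and $\delta$, so large that one of the following holds:
\begin{itemize}
\item $D\cap\delta\subseteq\gamma_1$;
\item $\delta\in\Lim(D)$, and $h$ agrees with $F_\delta^{e,h[\rho_\delta]}$ on $D\cap[\gamma_1,\delta)$.
\end{itemize}
Extend to $D'\cap\gamma_1$ by the induction hypothesis, and then to $D'\cap\delta$ by the definition of a chart. The result is compatible with $h$. In the second case this is because $\rho_\delta\subseteq(D\cap\gamma_1)\times\kappa$, so the same member of the array $F_\delta$ is used.

(4) Adding a member of $K_u$ changes no $h[\rho_\delta]$, and it changes $h$ only on a bounded part of each $\delta\in\Lim(D_u)$. So it preserves admissibility. Conversely, suppose that $h$ and $h'$ differ at $\kappa$ points. Then they differ cofinally in some $\delta\in\Lim(D_u)$. But both agree with $F_\delta^{e,h[\rho_\delta]}$ on a final segment, a contradiction.
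\done{cl-charts}

\begin{definition}
Let $u\in U$.
\begin{enumerate}
\item The graph $\GG_u$ has vertex set $\Omega$. For each $e\in L$, its edges of \emph{type} $e$ are the pairs $(e,h[Z_u])$, where $h$ is $e$-admissible on $D_u$. They have the endpoints and the direction of $e$. We call $h$ a \emph{lift} of this edge.
\item For a path $z$ in $\GG_u$, choose a lift of each letter whose type is in $\Gamma$. Let $\Phi_u(z)$ be the coset of $K_u$ which contains the sum of these lifts.
\item The groupoid $\G_u$ has $\Omega$ as its set of objects. Its arrows are the pairs $(z,y)$, where $z$ is a reduced path and $y\in\Phi_u(z)$. The product is $(z,y)(z',y')=(zz',y+y')$.
\end{enumerate}
Edges are restricted by restricting functions, and $(z,y)\rest u=(z\rest u,\,y\rest D_u)$.
\end{definition}

\noindent
By \ref{cl-charts}(3), each $\GG_u$ is connected. By \ref{cl-charts}(4), $\Phi_u(z)$ does not depend on the lifts. Since $W$ has exponent $2$, it is also unchanged when $z$ is reduced. For $u\le u'$, lifts restrict to lifts and $K_{u'}$ restricts into $K_u$. So we have a graph system and a groupoid system, and their points are the members of $\Omega$. Note that:
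\begin{itemize}
\item[$(*)$] if $y\in\Phi_u(z)$, then $y[Z_u]$ is the sum of the functions $g$, over all letters $(e,g)$ of $z$ with $e\in\Gamma$.
\end{itemize}
Fix $o\in\Omega$, and let $M_v$ $(v\in\Omega)$ be the models of the system $\langle\G_u:u\in U\rangle$, as in \ref{def-model}.

\begin{claim}\label{cl-equiv}
Clauses (a) and (d) hold.
\end{claim}
\pf
Let $e=\{v,w\}$ be directed from $v$ to $w$, and let $h$ be $e$-admissible on a chart $D$. For each $u$ with $D_u\subseteq D$ consider the arrow
\[
\bigl((e,h[Z_u]),\ h\rest D_u\bigr)\ \text{ if }e\in\Gamma,\qquad
\bigl((e,h[Z_u]),\ 0\bigr)\ \text{ if }e\notin\Gamma.
\]
These arrows are coherent. By \ref{lem-partial}(1) they define a partial isomorphism $f_h$ from $M_v$ to $M_w$, and $h\subseteq h'$ implies $f_h\subseteq f_{h'}$.

In the game, ISO keeps an increasing sequence of such functions $h$ and plays the maps $f_h$. He meets the demands of AIS by \ref{cl-charts}(2),(3), and he takes unions at limits by \ref{cl-charts}(2). This proves (a).

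Now let $e\in\Gamma$. For a small map $p$, let $D_p$ be the union of the charts $D_u$ over the sorts $u$ which meet $\Dom(p)$. Let $I$ be the set of small maps $p$ such that $p\subseteq f_h$ for some $e$-admissible $h$ on $D_p$. By \ref{cl-charts}, $I$ is a $\kappa$-system. For $a\in\Dom(p)$ of sort $u$, the second coordinate of $a^{-1}p(a)$ is $h\rest D_u$. So $p$ determines $h$, and an increasing chain in $I$ yields an increasing chain of functions $h$. If the length of the chain is ${<}\kappa$, the union of these functions is $e$-admissible. Hence the union of the chain is in $I$.
\done{cl-equiv}

\noindent
A global edge amounts to a pair $(e,f)$ with $f:\lambda\times\kappa\to\mathbb Z/2$, such that $(e,f\rest Z_u)$ is an edge of $\GG_u$ for every $u$.

\begin{claim}\label{cl-noniso}
Clause (b) holds.
\end{claim}
\pf
An isomorphism from $M_v$ onto $M_w$ gives a thread, whose first coordinates form a global path from $v$ to $w$ by \ref{lem-bounded}. So it suffices to show that there is no global edge.

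Suppose that $(e,f)$ is one. For each $\alpha<\lambda$ choose $F\in\F_\emptyset$ such that $0\in F^{e,\emptyset}(\alpha)$ iff $f(\alpha,0)=0$. The same $F$ is chosen for all $\alpha$ in some unbounded set $X\subseteq\lambda$. Take $\delta\in\Lim(X)$ with $(\rho_\delta,F_\delta)=(\emptyset,F)$, and take $D\subseteq X$ cofinal in $\delta$ and of order type $\kappa$. Then $\Lim(D)=\{\delta\}$ and $u=(D,D\times\{0\})\in U$. A lift of $(e,f\rest Z_u)$ agrees with $F^{e,\emptyset}$ on a final segment of $D$. This contradicts the choice of $F$.
\done{cl-noniso}

\begin{claim}\label{cl-all}
Clause (c) holds.
\end{claim}
\pf
Let $N$ be as in (c). By (a), ISO has a winning strategy in $\Game_{\omega_1}(M_o,N)$. Let $\PP$ be the set of countable partial plays in which he follows it, ordered by extension. This forcing is $\sigma$-closed, and it adds an isomorphism from $M_o$ onto $N$. Let $G_1\times G_2\times G_3$ be generic for $\PP^3$, with isomorphisms $c_1,c_2,c_3$. For $i<j$ write $c_j^{-1}\circ c_i=\hat t_{ij}$, where $t_{ij}\in V[G_i,G_j]$ is a thread.

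No countable subsets of $V$ are added. This has two consequences. First, countable subsets of $U$ still have upper bounds, so the first coordinates of $t_{ij}$ form a global path $z_{ij}$. Second, if $(e,f)$ is a global edge, then each set $\{\beta:f(\alpha,\beta)=1\}$ is finite, because a countably infinite part of it would appear in a window from $V$.

So for a global path $s$ we can define $Y(s):\lambda\to W$ as follows: $\beta\in Y(s)(\alpha)$ iff $f(\alpha,\beta)=1$ for an odd number of the letters $(e,f)$ of $s$ with $e\in\Gamma$. Every pair $(\alpha,\beta)$ lies in $Z_u$ for all large $u$. Hence, by $(*)$, the second coordinate of $t_{ij}$ at $u$ is $Y(z_{ij})\rest D_u$.

By \ref{lem-tripod} there are $v\in\Omega$ and global paths $s_i\in V[G_i]$ $(i=1,2)$ from $o$ to $v$ with $z_{12}=s_1s_2^{-1}$. Put $Y_i=Y(s_i)$, so that $Y(z_{12})=Y_1+Y_2$. We claim that
\[
Y_i\rest D_u\in\Phi_u(s_i\rest u)\qquad\text{for all }u\in U\text{ and }i=1,2.
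\]
By symmetry consider $i=1$. Fix $u=(D,Z)$, and choose $k_1\in\Phi_u(s_1\rest u)$ and $k_2\in\Phi_u(s_2\rest u)$. These functions lie in $V$. Since $t_{12}$ is a thread, $(Y_1+Y_2)\rest D$ belongs to $k_1+k_2+K_u$, and so it lies in $V$. Therefore $Y_1\rest D$ lies in $V[G_2]$ as well as in $V[G_1]$, and by \ref{fact-mutual} it lies in $V$. It follows that
\[
Z'=Z\cup\{(\alpha,\beta):\alpha\in D,\ \beta\in Y_1(\alpha)\cup k_1(\alpha)\}
\]
is a window in $V$, and that $u'=(D,Z')\in U$.

Choose $k'\in\Phi_{u'}(s_1\rest u')$. Then $k'\in k_1+K_u$, and $k'[Z']=Y_1[Z']$ by $(*)$. If $k'(\alpha)=k_1(\alpha)$, then $k_1(\alpha)=Y_1(\alpha)$, since $Z'$ contains all the ones of both columns. So $k_1+Y_1\rest D$ has small support. It vanishes on $Z$ by $(*)$, and hence it belongs to $K_u$. This proves the displayed assertion.

Thus $t_i=\langle(s_i\rest u,\,Y_i\rest D_u):u\in U\rangle$ is a thread from $o$ to $v$ which lies in $V[G_i]$, and $t_{12}=t_1t_2^{-1}$. So $c_1\circ\hat t_1^{-1}=c_2\circ\hat t_2^{-1}$. This is an isomorphism from $M_v$ onto $N$, and by \ref{fact-mutual} it lies in $V$.
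\done{cl-all}

\begin{claim}\label{cl-nosystem}
Clause (e) holds.
\end{claim}
\pf
Let $v\ne w$ be non-adjacent. Assume that $I$ is a $\kappa$-system between $M_v$ and $M_w$ in which every increasing $\omega$-chain has an upper bound. Below, an extension always means an extension in $I$. When $p$ covers $u$, write $t_u(p)=(z_u(p),y_u(p))$, as in \ref{lem-partial}(2). Since $p$ is small, some member of $U$ is above all the sorts which $p$ covers.

\medskip\noindent\emph{Step 1: fixing the shape of the path.}
There are $p_0\in I$ and $u_0$, covered by $p_0$, such that no path $z_u(p)$ with $p\supseteq p_0$ is longer than $z_{u_0}(p_0)$. Otherwise we could build an increasing $\omega$-chain with longer and longer paths. An upper bound of the chain has an extension which covers a common upper bound of the sorts involved, and this is impossible.

Call $(p,u)$ \emph{relevant} if $p\supseteq p_0$, $u\ge u_0$ and $p$ covers $u$. For relevant pairs, all the paths $z_u(p)$ have the same length, and they restrict letter by letter. If two letters use the same edge at $(p_0,u_0)$ but not at some relevant pair, replace $(p_0,u_0)$ by that pair. After finitely many replacements this no longer happens.

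So there is $m\ge1$ such that, for each relevant pair, $z_u(p)$ uses exactly $m$ distinct edges
\[
(e_j,\,g_j(p,u))\qquad(j<m),
\]
in a fixed pattern. The types $e_j$ do not depend on $(p,u)$, and $g_j(p,u)\subseteq g_j(p',u')$ when $p\subseteq p'$ and $u\le u'$. If $e_j\in\Gamma$, let $\eps_j\in\mathbb Z/2$ be the parity of the number of times the $j$-th edge is used. Otherwise let $\eps_j=0$. For any lifts $h_j$ of these edges,
\[
y_u(p)\in\sum_{j<m}\eps_jh_j+K_u .
\]
If all the $\eps_j$ are $0$, then $y_u(p)=0$. This follows from $(*)$, because any given $(\alpha,\beta)$ lies in the window of a larger sort, covered by an extension of $p$.

There is a nonempty set $J\subseteq m$ with $\sum_{j\in J}\eps_j=0$. If there were none, we would have $m=1$ and $\eps_0=1$. A reduced path which uses just one edge, with distinct endpoints, has length $1$. So we would get $\{v,w\}=e_0\in\Gamma$, contrary to our assumption. Fix such a set $J$, and fix $j_*\in J$.

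\medskip\noindent\emph{Step 2: positions which close a column.}
Let $S$ be the stationary set of $\alpha<\lambda$ such that $\cf(\alpha)=\kappa^+$ and $D_{u_0}\subseteq\alpha$. Fix $\alpha\in S$. For $p\supseteq p_0$ put
\[
B_\alpha(p)=\{\beta:g_{j_*}(p,u)(\alpha,\beta)=1\text{ for some }u\text{ with }(p,u)\text{ relevant}\}.
\]
This set increases with $p$. It is finite, as one sees by extending $p$ to cover a sort above all the sorts which $p$ covers. Since $\omega$-chains have upper bounds, we can choose $p_\alpha\supseteq p_0$ such that
\begin{itemize}
\item[$(\dagger)$] $B_\alpha(p)=B_\alpha(p_\alpha)$ for every extension $p$ of $p_\alpha$.
\end{itemize}
Choose $u^\alpha=(D^\alpha,Z^\alpha)$ above all the sorts covered by $p_\alpha$, with $\alpha\in D^\alpha$. Choose $p_\alpha^+\supseteq p_\alpha$ which covers $u^\alpha$. Put $g_j^\alpha=g_j(p_\alpha^+,u^\alpha)$ and $y^\alpha=y_{u^\alpha}(p_\alpha^+)$.

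Choose lifts $h_j^\alpha$ of the edges $(e_j,g_j^\alpha)$ such that $\sum_j\eps_jh_j^\alpha=y^\alpha$. This is possible: if some $\eps_j$ is $1$, we correct that lift by a member of $K_{u^\alpha}$, and otherwise both sides are $0$.

Now choose $\beta_\alpha<\kappa$ such that $(\alpha,\beta_\alpha)\notin Z^\alpha$ and $\beta_\alpha\notin h_j^\alpha(\alpha)$ for all $j$. For every $j\in J$, add $\beta_\alpha$ to $h_j^\alpha(\alpha)$, and keep the same name for the modified function. By \ref{cl-charts}(4) the $h_j^\alpha$ are still lifts of the same edges. By the choice of $J$ we still have $\sum_j\eps_jh_j^\alpha=y^\alpha$. Moreover,
\[
\beta_\alpha\in h_{j_*}^\alpha(\alpha)\qquad\text{and}\qquad\beta_\alpha\notin B_\alpha(p_\alpha).
\]

\medskip\noindent\emph{Step 3: guessing these positions.}
For $\alpha\in S$ put
\[
P^\alpha=D^\alpha\setminus\alpha,\qquad\rho^\alpha=Z^\alpha\cap(\alpha\times\kappa),\qquad r_j^\alpha=g_j^\alpha\rest\rho^\alpha .
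\]
The pairs $(e_j,r_j^\alpha)$ for $j<m$ are distinct, because $Z_{u_0}\subseteq\rho^\alpha$. For $e\in L$ and $r\in2^{\rho^\alpha}$ define $k_\alpha^{e,r}:P^\alpha\to W$ as follows.
\begin{itemize}
\item If $(e,r)=(e_j,r_j^\alpha)$, let $k_\alpha^{e,r}=h_j^\alpha\rest P^\alpha$.
\item Otherwise, if there is an $e$-admissible $h$ on $D^\alpha$ with $h[\rho^\alpha]=r$, choose one and let $k_\alpha^{e,r}=h\rest P^\alpha$.
\item In the remaining cases let $k_\alpha^{e,r}=0$.
\end{itemize}
Then:
\begin{itemize}
\item[$(\ddagger)$] if $h$ is $e$-admissible on $D^\alpha\cap\alpha$, then $h\cup k_\alpha^{e,h[\rho^\alpha]}$ is $e$-admissible on $D^\alpha$.
\end{itemize}
Indeed, by \ref{cl-charts}(3) we are in one of the first two cases. The requirement at a point $\delta>\alpha$ of $\Lim(D^\alpha)$ involves only the values on $P^\alpha$ and on $\rho_\delta$, and $\rho_\delta\subseteq\rho^\alpha\cup(P^\alpha\times\kappa)$. So it holds for our function because it holds for the admissible function used to define $k_\alpha^{e,h[\rho^\alpha]}$.

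Choose $F_{(\alpha)}\in\F_{\rho^\alpha}$ which extends the array $\langle k_\alpha^{e,r}\rangle$. Since $\cf(\alpha)=\kappa^+$, the set $D^\alpha\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma and $\chi^\kappa=\chi<\lambda$, there is a stationary $S'\subseteq S$ on which
\[
D^\alpha\cap\alpha,\qquad\rho^\alpha,\qquad\langle r_j^\alpha:j<m\rangle,\qquad y^\alpha\rest\alpha,\qquad F_{(\alpha)}
\]
are constant, with values $D^*$, $\rho$, $\langle r_j:j<m\rangle$, $y^*$, $F$. Intersecting with a club, we may assume that $D^\alpha\subseteq\alpha'$ whenever $\alpha<\alpha'$ are in $S'$.

Choose $\delta\in\Lim(S')$ with $(\rho_\delta,F_\delta)=(\rho,F)$, and an increasing sequence $\langle\alpha_i:i<\kappa\rangle$ of members of $S'$ with limit $\delta$. Put
\[
D=\bigcup_{i<\kappa}D^{\alpha_i},\qquad Z=\bigcup_{i<\kappa}\bigl(Z^{\alpha_i}\cup\{(\alpha_i,\beta_{\alpha_i})\}\bigr).
\]
We check that $u=(D,Z)\in U$. The sets $P^{\alpha_i}$ are pairwise disjoint, and each $Z^{\alpha_i}$ has the same part $\rho$ over $D^*$. So $Z$ is a window. Also $\Lim(D)=\{\delta\}\cup\bigcup_i\Lim(D^{\alpha_i})$, so $Z$ contains $\rho_{\delta'}$ for every $\delta'\in\Lim(D)$.

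For $\delta'<\delta$, the set $D\cap\delta'$ is a union of fewer than $\kappa$ charts. So the chart condition holds at every $\delta'<\delta$ in $\Lim(D)$. At $\delta$ we use the closure of $\{\alpha_i:i<\kappa\}$ as the club. Let $\gamma$ belong to it, let $h$ be $e$-admissible on $D\cap\gamma$, and put $h'=h\cup F^{e,h[\rho]}\rest(D\setminus\gamma)$. If $\alpha_i<\gamma$, then $D^{\alpha_i}\subseteq\gamma$, and so $h'\rest D^{\alpha_i}$ is $e$-admissible. If $\alpha_i\ge\gamma$, it is $e$-admissible by $(\ddagger)$. Hence $h'$ meets the requirements below $\delta$, by \ref{cl-charts}(2), and it meets the one at $\delta$ by its definition. So $D$ is a chart.

\medskip\noindent\emph{Step 4: the contradiction.}
Choose $q\supseteq p_{\alpha_0}^+$ which covers $u$, and choose lifts $h_j$ of the edges $(e_j,g_j(q,u))$. Since $q$ extends $p_{\alpha_0}^+$, we have
\[
h_j[\rho]=r_j\qquad\text{and}\qquad y_u(q)\rest D^*=y^* .
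\]
By admissibility at $\delta$, each $h_j$ agrees with $F^{e_j,r_j}$ on a final segment of $D$. Also, $y_u(q)$ differs from $\sum_j\eps_jh_j$ only on a small set. So for $\alpha=\alpha_i$ with $i$ large enough,
\[
h_j\rest P^\alpha=h_j^\alpha\rest P^\alpha\quad(j<m),\qquad y_u(q)\rest P^\alpha=y^\alpha\rest P^\alpha .
\]
The last two displays together give $t_u(q)\rest u^\alpha=t_{u^\alpha}(p_\alpha^+)$.

Since $p_\alpha$ is small, $q$ has an extension $q'$ with $\Dom(p_\alpha)\subseteq\Dom(q')$. If $a\in\Dom(p_\alpha)$ has sort $u'$, then $u'\le u^\alpha\le u$, and \ref{lem-partial}(2) gives
\[
q'(a)=a\,\bigl(t_u(q)\rest u'\bigr)=a\,\bigl(t_{u^\alpha}(p_\alpha^+)\rest u'\bigr)=p_\alpha(a).
\]
Thus $q'$ extends $p_\alpha$. But $(\alpha,\beta_\alpha)\in Z$ and $\beta_\alpha\in h_{j_*}^\alpha(\alpha)=h_{j_*}(\alpha)$. So $\beta_\alpha\in B_\alpha(q')\setminus B_\alpha(p_\alpha)$, contradicting $(\dagger)$.
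\hfill$\square_{\ref{cl-nosystem}}\ \square_{\ref{thm-graph}}$

\end{document}
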